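# Tilting-discreteness of symmetric algebras cannot be tested on complexes of bounded length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aihara found a symmetric algebra with finitely many two-term tilting complexes that is not tilting-discrete. It already has infinitely many three-term tilting complexes. For every $d\ge1$ and every algebraically closed field, we construct a symmetric algebra with finitely many $d$-term and infinitely many $(d+1)$-term tilting complexes. All our examples have two simple modules and dimension 60. In characteristic zero they lie in one derived equivalence class, and in a one-parameter family $\Lambda_x$ which is tilting-discrete exactly when $x\notin\mathbb Q$. We also obtain tilting-discrete symmetric algebras whose derived equivalence class contains infinitely many Morita classes, answering a question of Aihara.

## 1. Introduction

Algebras are finite dimensional over an algebraically closed field $k$. Tilting complexes are basic and are counted up to isomorphism. A complex of projectives is *$d$-term* if it is concentrated in degrees $-(d-1),\dots,0$. For a symmetric algebra $\Lambda$, put
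$$\operatorname{depth}\Lambda=\sup\{d\ge1 : \Lambda\text{ has finitely many $d$-term tilting complexes}\}.$$
Then $\Lambda$ is $\tau$-tilting finite if and only if its depth is at least 2, and tilting-discrete if and only if its depth is infinite.

### Previously known results

A folklore conjecture stated that every $\tau$-tilting finite symmetric algebra is tilting-discrete, that is, that the depth is always $1$ or $\infty$. This holds, for example, for Brauer graph algebras [AAC].

Aihara [Ai, Theorem 1 and Example 3.2] disproved the conjecture. Each of his counterexamples has a two-term tilting complex with $\tau$-tilting infinite endomorphism algebra, and so has depth exactly 2. This leaves open whether finiteness for three terms, or for some other fixed number of terms, implies tilting-discreteness. To my knowledge, no symmetric algebra of finite depth greater than 2 was known.

Later work treats other classes. Chang, Jin, Schroll and Wang [CJSW] determine the silting-discrete smooth and proper graded gentle algebras. Kase [K] settles silting-discreteness for the Dynkin preprojective algebras that are not weakly symmetric.

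In the positive direction, a symmetric algebra with positive definite Cartan matrix is tilting-discrete if its derived equivalence class contains only finitely many Morita classes ([EJR, Theorem 13]; see [Ai, Theorem 4.1]). Aihara asks, after [Ai, Corollary 4.3], whether every tilting-discrete symmetric algebra has this finiteness property.

### New results

**Theorem A.** *For every $d\ge1$ there is a symmetric $k$-algebra of dimension 60, with two simple modules, which has finitely many $d$-term and infinitely many $(d+1)$-term tilting complexes.*

*If $k$ is not algebraic over a finite field, then moreover:*

1. *these algebras, for all $d$, can be chosen in a single derived equivalence class;*
2. *there is a tilting-discrete symmetric $k$-algebra whose derived equivalence class contains infinitely many Morita classes.*

So no bound on the number of terms detects tilting-discreteness, even if the bound is allowed to depend on the dimension of the algebra. Two simple modules is the minimum possible, since the only tilting complexes over a local algebra are its shifts.

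The examples belong to an explicit family $\Lambda(q,x)$, with $q\in k^\times$ and $x\in k$, defined in Section 3. We compute the depth of every member. Fix $q$. The *neighbours* of $x\in k\setminus\{0,1\}$ are
$$q(1-x),\qquad 1-\frac1{q(1-x)},\qquad \frac1{1-x},\qquad 1-\frac1x,\qquad \frac qx,\qquad 1-\frac xq. \tag{1.1}$$
Let $\operatorname{dist}(x)\in\{0,1,2,\dots,\infty\}$ be the least number of steps needed to go from $x$ to the set $\{0,1\}$, where each step passes to a neighbour.

**Theorem B.** $\operatorname{depth}\Lambda(q,x)=1+\operatorname{dist}(x)$.

**Theorem C.** *Let $\operatorname{char}k=0$ and $\Lambda_x=\Lambda(-1,x)$.*

1. *For each integer $d\ge1$, the algebra $\Lambda_d$ has depth exactly $d$.*
2. *$\Lambda_x$ is tilting-discrete if and only if $x\notin\mathbb Q$. In particular, tilting-discreteness is not a Zariski constructible condition.*
3. *The algebras $\Lambda_x$ with $x\in\mathbb Q$ are all derived equivalent.*
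4. *If $x\notin\mathbb Q$, the basic algebras derived equivalent to $\Lambda_x$ are exactly the $\Lambda_{\gamma(x)}$ with $\gamma\in\mathrm{PSL}_2(\mathbb Z)$. They form infinitely many isomorphism classes.*

The proofs show that tilting mutation acts on $x$ by Möbius transformations, and that the algebra is $\tau$-tilting infinite precisely at $x=0$ and $x=1$.

The idea of letting syzygies move a parameter until it reaches a special value comes from examples over local algebras due to Liu–Schulz [LS], Jorgensen–Şega [JS] and Ringel–Zhang [RZ]. The arrows $\varepsilon,a,b$ below are modelled on the preprojective algebra of type $B_2$ of Geiss–Leclerc–Schröer [GLS]. As in [Ai], we obtain symmetric algebras by taking trivial extensions.

## 2. Background

Modules are right modules. For $P_i=e_iA$ we identify $\operatorname{Hom}(P_j,P_i)$ with $e_iAe_j$, so that composition is multiplication. For silting complexes, $U\ge V$ means that $\operatorname{Hom}(U,V[i])=0$ for all $i>0$. This is a partial order, and $V$ is $d$-term if and only if $\Lambda\ge V\ge\Lambda[d-1]$.

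We use the following standard results.

**(F1)** Over a symmetric algebra, every silting complex is tilting. If $U>V$, some irreducible left mutation $U'$ of $U$ satisfies $U>U'\ge V$ [AI, Example 2.8, Proposition 2.36].

**(F2)** An almost complete two-term presilting complex has exactly two two-term silting completions, and they are related by mutation. A finite connected component of the mutation graph of two-term silting complexes is the whole graph. A two-term presilting complex is determined by its class in $K_0$, and the two terms of its minimal representative have no common summand [AIR, Proposition 2.5, Corollaries 2.38, 3.8 and 3.9, Theorem 5.5].

**(F3)** Let $\Lambda$ be $\tau$-tilting finite. Every torsion class in $\operatorname{mod}\Lambda$ has the form
$$\operatorname{Fac}H^0(U)=\{L:\operatorname{Hom}(U,L[1])=0\}$$
for a two-term silting complex $U$ ([DIJ, Theorem 3.8], [AIR, Theorems 2.7 and 3.2]). Every element of $K_0(\operatorname{proj}\Lambda)$ is the class of a two-term presilting complex ([As, Theorem 4.7], together with [AI, Theorem 2.27]).

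**(F4)** Write $D=\operatorname{Hom}_k(-,k)$. The trivial extension $A\ltimes DA$ is symmetric. If $T$ is a tilting complex over $A$ with endomorphism algebra $B$, then $T\otimes_A(A\ltimes DA)$ is a tilting complex with endomorphism algebra $B\ltimes DB$ [R, Theorem 3.1].

The next lemma is contained in [Ai, Proposition 5.5]. We include a proof.

**Lemma 2.1.** *Let $\Lambda$ be symmetric and $\tau$-tilting finite, and let $d\ge1$. A tilting complex $V$ is $(d+1)$-term if and only if $U\ge V\ge U[d-1]$ for some two-term tilting complex $U$.*

*Consequently, $\operatorname{depth}\Lambda\ge d+1$ if and only if $\operatorname{depth}\operatorname{End}(U)\ge d$ for every two-term tilting complex $U$.*

*Proof.* The "if" part follows from transitivity of the order.

Conversely, let $V$ be concentrated in degrees $-d,\dots,0$. By (F3), choose $U$ such that $\operatorname{Fac}H^0(U)$ is the smallest torsion class containing $H^0(V)$. For degree reasons, it suffices to prove that $\operatorname{Hom}(U,V[1])$ and $\operatorname{Hom}(V,U[d])$ vanish. The first group is $\operatorname{Hom}(U,H^0(V)[1])=0$.

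The functor $F=\operatorname{Hom}(V,-[d])$ is right exact on $\operatorname{mod}\Lambda$, so the modules it kills form a torsion class. Also $F(W)\cong F(H^0(W))$ for every complex $W$ in nonpositive degrees. Since $F(V)=0$, this torsion class contains $H^0(V)$, and hence $H^0(U)$. Thus $F(U)=0$.

Finally, the derived equivalence given by $U$ identifies the complexes $V$ satisfying $U\ge V\ge U[d-1]$ with the $d$-term tilting complexes over $\operatorname{End}(U)$. ∎

## 3. The algebras

Fix $q\in k^\times$. For $x\in k$, put
$$\kappa=q^{-1},\qquad \alpha=q(1-x),\qquad \beta=\kappa x .$$
Then $\kappa\alpha=1-x$ and $\kappa-\beta=\kappa^2\alpha$.

Take the quiver with vertices $1,2$, loops $\varepsilon,r$ at $1$, a loop $g$ at $2$, and arrows $a=e_1ae_2$ and $b=e_2be_1$. Grade its path algebra by
$$\deg\varepsilon=0,\qquad \deg a=\deg b=1,\qquad \deg r=\deg g=2,$$
and abbreviate
$$u=ab,\qquad z=ba,\qquad f=b\varepsilon a .$$
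Let $A=A(x)$ be the quotient by the following relations:

- **(R0)** $\varepsilon^2=0$ and $\varepsilon r=r\varepsilon$;
- **(R1)** $ra=ua$;
- **(R2)** $br=\kappa\,bu$;
- **(R3)** $ag=\alpha\,\varepsilon ua$;
- **(R4)** $gb=b\varepsilon u-\beta\,bu\varepsilon$;
- **(R5)** $r^2=0$, $z^2=0$ and $g^2=f^2$;
- **(R6)** all paths of degree at least 5 are zero.

Define
$$\Lambda(q,x)=A(x)\ltimes DA(x).$$
When $q$ is fixed, we write $\Lambda(x)$ for $\Lambda(q,x)$.

Put $R=e_1Ae_1$, $S=e_2Ae_2$, $M=e_1Ae_2$ and $N=e_2Ae_1$. Subscripts on these spaces denote degrees.

**Lemma 3.1.** *These spaces have the following bases, with semicolons separating degrees:*
$$\begin{array}{ll}
R:& e_1,\ \varepsilon\ ;\quad u,\ \varepsilon u,\ u\varepsilon,\ \varepsilon u\varepsilon,\ r,\ \varepsilon r\ ;\quad u^2,\ \varepsilon u^2,\ u^2\varepsilon,\ \omega:=\varepsilon u^2\varepsilon,\\
S:& e_2\ ;\quad z,\ f,\ g\ ;\quad zf,\ f^2,\\
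M:& a,\ \varepsilon a\ ;\quad ua,\ \varepsilon ua,\ u\varepsilon a,\ \varepsilon u\varepsilon a,\\
N:& b,\ b\varepsilon\ ;\quad bu,\ bu\varepsilon,\ b\varepsilon u,\ b\varepsilon u\varepsilon .
\end{array}$$
*The structure constants are polynomials in $x$, and*
$$ru=u^2,\qquad ur=\kappa u^2,\qquad u\varepsilon u=\alpha\,\varepsilon u^2+\beta\,u^2\varepsilon, \tag{3.1}$$
$$fz=\kappa\,zf,\quad zg=(1-x)zf,\quad gz=(\kappa-\beta)zf,\quad fg=0,\quad gf=f^2. \tag{3.2}$$
*In particular, $\dim A=30$, and $\Lambda(q,x)$ is a basic symmetric algebra of dimension 60 with two simple modules.*

*Proof.* Impose (R0) first. Since the relations are homogeneous, we can then work degree by degree. Below, $i,j,l\in\{0,1\}$.

In degrees at most 2 there are no further relations. In degree 3, the relations (R1)–(R4) and their multiples by $\varepsilon$ eliminate exactly the monomials $\varepsilon^ira$, $br\varepsilon^i$, $\varepsilon^iag$ and $gb\varepsilon^i$.

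In degree 4 at vertex 1, the monomials are
$$\varepsilon^iu\varepsilon^lu\varepsilon^j,\quad \varepsilon^iru\varepsilon^j,\quad \varepsilon^iur\varepsilon^j,\quad \varepsilon^iagb\varepsilon^j,\quad \varepsilon^ir^2 .$$
The relations here are (R1)$b$, $a$(R2), (R3)$b$, $r^2=0$ and $a$(R4), multiplied on either side by powers of $\varepsilon$. The first four eliminate the last four types of monomial. The fifth becomes the last identity of (3.1), and eliminates the monomials $\varepsilon^iu\varepsilon u\varepsilon^j$.

In degree 4 at vertex 2, the monomials are
$$z^2,\quad zf,\quad fz,\quad f^2,\quad b\varepsilon^ira,\quad b\varepsilon^iag,\quad gb\varepsilon^ia,\quad g^2 .$$
The relations $b\varepsilon^i$(R1), $b\varepsilon^i$(R3), (R4)$\varepsilon^ia$ and $g^2=f^2$ eliminate the last four types. The only other relations are $z^2=0$ and (R2)$\varepsilon^ia$. The latter become $z^2=\kappa z^2$ and $fz=\kappa zf$.

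This gives the bases, and (3.1) and (3.2) record the eliminations. ∎

**Lemma 3.2.** *An algebra homomorphism out of $A$ is injective if the images of $\omega$, $zf$ and $f^2$ are linearly independent.*

*Proof.* Every nonzero ideal contains a nonzero element killed on both sides by all arrows. It suffices to show that such elements lie in the span of $\omega,zf,f^2$. We may treat $R,M,N,S$ separately.

- In $R$, the elements killed by $\varepsilon$ on both sides are spanned by $\varepsilon,\varepsilon u\varepsilon,\varepsilon r,\omega$. Right multiplication by $a$ kills $\omega$ and sends the other three to independent elements.
- In $M$, the elements killed by $\varepsilon$ are spanned by $\varepsilon a,\varepsilon ua,\varepsilon u\varepsilon a$. Left multiplication by $b$ sends these to $f,\kappa zf,f^2$.
- In $N$, the elements killed by $\varepsilon$ are spanned by $b\varepsilon,bu\varepsilon,b\varepsilon u\varepsilon$. Right multiplication by $a$ sends these to $f,zf,f^2$.
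- On the span of $e_2,z,f,g$, left multiplication by $a$ is injective if $\alpha\ne0$, and right multiplication by $b$ is injective if $\beta\ne0$. At least one of $\alpha,\beta$ is nonzero. ∎

## 4. The two mutations

Define
$$s(x)=q(1-x),\qquad t(x)=1-\frac1x .$$
Displayed complexes lie in degrees $-1$ and $0$.

If $T$ is a tilting complex over $A$ of class $c_1[P_1]+c_2[P_2]$, the Euler form and Lemma 3.1 give
$$\dim\operatorname{End}(T)=12c_1^2+12c_1c_2+6c_2^2 . \tag{4.1}$$

In each of the next two proofs we exhibit elements $\varepsilon',r',g',a',b'$ of $\operatorname{End}(T)$ satisfying the relations of some $A(x')$. Primed symbols denote the corresponding products and scalars. We then apply Lemma 3.2 and compare dimensions.

**Proposition 4.1.** *Let $x\ne1$ and $Y=(P_2\xrightarrow{a}P_1)$. Then $T=P_1\oplus Y$ is a tilting complex over $A(x)$, and $\operatorname{End}(T)\cong A(s(x))$, with $P_1$ and $Y$ corresponding to the vertices 1 and 2.*

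*Proof.* Clearly $T$ generates $K^b(\operatorname{proj}A)$. Since $M=Ra$, we have $\operatorname{Hom}(T,T[1])=0$.

Left multiplication by $a$ sends the basis of $N$ to
$$u,\quad u\varepsilon,\quad u^2,\quad u^2\varepsilon,\quad \alpha\varepsilon u^2+\beta u^2\varepsilon,\quad \alpha\omega .$$
Since $\alpha\ne0$, this map is injective, and $aN_3=R_4$. Injectivity gives $\operatorname{Hom}(T,T[-1])=0$, so $T$ is tilting. Its class is $(2,-1)$, so $\dim\operatorname{End}(T)=30$ by (4.1).

The morphism spaces are
$$\operatorname{Hom}(P_1,Y)=R/uR,\qquad \operatorname{Hom}(Y,P_1)=\{\rho\in R:\rho a=0\},$$
$$\operatorname{End}(Y)=\{(\sigma,\rho)\in S\times R: a\sigma=\rho a\}\big/\{(na,an):n\in N\}.$$

Put $v=u-r$ and $p=\varepsilon(u-xr)$. Then $va=0$ and $pa=(1-x)\varepsilon ua=\kappa\,ag$. We may therefore define
$$\varepsilon'=\varepsilon,\qquad r'=-\kappa r,\qquad a'=v:Y\to P_1,\qquad b'=e_1:P_1\to Y,\qquad g'=(\kappa g,p).$$
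Then $u'=v$, $z'=(0,v)$ and $f'=(0,\varepsilon v)$.

For $x'=s(x)=\alpha$, the new scalars are $\alpha'=q(1-\alpha)$ and $\beta'=1-x$. From (3.1) we obtain
$$v^2=-\kappa u^2,\qquad vp=(\alpha-1)\varepsilon u^2,\qquad p^2=0,\qquad v\varepsilon v=(\alpha-1)\varepsilon u^2-\kappa^2\alpha\,u^2\varepsilon .$$

We check the relations. Relation (R0) is clear.

- **(R1)** $r'a'=-\kappa u^2=v^2=u'a'$.
- **(R2)** $b'r'=-\kappa r\equiv\kappa v=\kappa b'u'$ modulo $uR$.
- **(R3)** $a'g'=vp=\alpha'\varepsilon v^2=\alpha'\varepsilon'u'a'$.
- **(R4)** Modulo $uR$, we have $\varepsilon v-\beta'v\varepsilon\equiv\varepsilon u-\varepsilon r+(1-x)\varepsilon r=p=g'b'$.
- **(R5)** Clearly $r'^2=0$. The map $z'^2=(0,-\kappa u^2)$ is null-homotopic, using $n=-\kappa bu$. Also $g'^2=(\kappa^2f^2,0)$ and $f'^2=(0,-\kappa^2\alpha\omega)$. Their difference is null-homotopic, using $n=\kappa^2b\varepsilon u\varepsilon$.
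- **(R6)** A path of degree $j$ in the primed arrows has components of degree $j$ if it is closed, of degree $j+1$ if it is a map $Y\to P_1$, and of degree $j-1$ if it is a map $P_1\to Y$. For $j\ge5$, the only possibly nonzero representative is a map $P_1\to Y$ lying in $R_4=aN_3$. This is null-homotopic.

We thus have a homomorphism $A(x')\to\operatorname{End}(T)$. It sends $\omega$ to $-\kappa\omega\ne0$ in $\operatorname{End}(P_1)$.

A pair $(0,\rho)$ with $\rho\in R_4$ is null-homotopic exactly when $\rho=an$ for some $n\in N_3$ with $na=0$. Such $n$ are spanned by $bu$ and $b\varepsilon u-\kappa bu\varepsilon$. Hence such $\rho$ are spanned by
$$u^2\qquad\text{and}\qquad \alpha\varepsilon u^2-\kappa^2\alpha\,u^2\varepsilon .$$
In $\operatorname{End}(Y)$ we therefore have $z'f'=(0,v\varepsilon v)=(0,-\varepsilon u^2)$. This element and $f'^2=(0,-\kappa^2\alpha\omega)$ are linearly independent.

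By Lemma 3.2 the homomorphism is injective. Both algebras have dimension 30, so it is an isomorphism. ∎

**Proposition 4.2.** *Let $x\ne0$ and $X=(P_1\xrightarrow{\partial}P_2^2)$, where $\partial=\binom{b}{b\varepsilon}$. Then $T=X\oplus P_2$ is a tilting complex over $A(x)$, and $\operatorname{End}(T)\cong A(t(x))$, with $X$ and $P_2$ corresponding to the vertices 1 and 2.*

*Proof.* Again $T$ generates. Since $N=Sb+Sb\varepsilon$, we have $\operatorname{Hom}(T,T[1])=0$.

Left multiplication by $\partial$ sends the basis of $M$ to
$$\binom zf,\quad\binom f0,\quad\binom0{\kappa zf},\quad\binom{\kappa zf}0,\quad\binom{zf}{f^2},\quad\binom{f^2}0. \tag{4.2}$$
So this map is injective, and $\partial M_3=S_4^{\oplus2}$. Hence $T$ is tilting. Its class is $(-1,3)$, so $\dim\operatorname{End}(T)=30$.

Maps $P_2\to X$ are columns over $S$ modulo $\partial M$. Maps $X\to P_2$ are rows over $S$ that kill $\partial$. Endomorphisms of $X$ are represented by pairs $(\rho,C)\in R\times\operatorname{Mat}_2(S)$ with $C\partial=\partial\rho$.

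Put $h=f-g$. By (R4) and (3.2),
$$hb=\beta\,zb\varepsilon,\qquad zh=x\,zf,\qquad hz=\beta\,zf,\qquad fh=h^2=f^2. \tag{4.3}$$
Define
$$\varepsilon'=\left(\varepsilon,\begin{pmatrix}0&1\\0&0\end{pmatrix}\right),\quad r'=(-xr,-\beta zI_2),\quad a'=\binom01,\quad b'=(h,\,-\beta z),\quad g'=f .$$
These are chain maps by (R0), (R2) and (4.3). We have
$$\varepsilon'a'=\binom10,\qquad b'\varepsilon'=(0,h),\qquad z'=-\beta z,\qquad f'=h.$$
For $x'=t(x)$, the new scalars are $\alpha'=\beta^{-1}$ and $\beta'=\kappa(1-1/x)$.

We check the relations. Relation (R0) is clear.

- **(R1)** $r'a'=\binom0{-\beta z}=a'z'=u'a'$.
- **(R2)** $b'r'=(-\beta hz,0)=\kappa(-\beta zh,0)=\kappa z'b'=\kappa b'u'$.
- **(R3)** $a'g'-\alpha'\varepsilon'u'a'=\binom0f-\binom{-z}0=\partial a$, which is null-homotopic.
- **(R4)** The left side is $g'b'=(f^2,-\beta\kappa\,zf)$. The right side is
 $$f'b'-\beta'z'b'\varepsilon'=\big(f^2,\,-\beta(\beta-\beta'x)zf\big).$$
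 They agree because $\beta-\beta'x=\kappa$.
- **(R5)** We have $r'^2=0$, $z'^2=0$ and $g'^2=f^2=h^2=f'^2$.
- **(R6)** A path of degree $j$ has components of degree $j$ if it is closed, of degree $j+1$ if it is a map $X\to P_2$, and of degree $j-1$ if it is a map $P_2\to X$. For $j\ge5$, the only possibly nonzero representative is a column in $S_4^{\oplus2}=\partial M_3$. This is null-homotopic.

We thus have a homomorphism $A(x')\to\operatorname{End}(T)$. The elements $z'f'=-\beta x\,zf$ and $f'^2=f^2$ are independent in $S$.

The image of $\omega$ is
$$\varepsilon'a'z'b'\varepsilon'=\left(0,\begin{pmatrix}0&-\beta x\,zf\\0&0\end{pmatrix}\right).$$
A null-homotopy $(m_1,m_2)\in M^2$ of this map would satisfy
$$\partial m_1=0,\qquad \partial m_2=\binom{-\beta x\,zf}0,\qquad m_1b+m_2b\varepsilon=0.$$
By (4.2), the first two equations force $m_1=0$ and make $m_2$ a nonzero multiple of $\varepsilon ua$. Then $m_2b\varepsilon$ is a nonzero multiple of $\omega$, contradicting the third equation. So the image of $\omega$ is nonzero.

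Lemma 3.2 and the dimension count finish the proof. ∎

Write $\mu_i$ for left mutation at the $i$-th summand.

**Corollary 4.3.** *Let $U=U_1\oplus U_2$ be a tilting complex with $\operatorname{End}(U)\cong\Lambda(y)$, where $U_i$ corresponds to vertex $i$.*

1. *If $y\ne1$, then $\mu_2U$ has endomorphism algebra $\Lambda(s(y))$, and its summands have classes $[U_1]$ and $[U_1]-[U_2]$.*
2. *If $y\ne0$, then $\mu_1U$ has endomorphism algebra $\Lambda(t(y))$, and its summands have classes $2[U_2]-[U_1]$ and $[U_2]$.*

*Both identifications respect the numbering of summands.*

*Proof.* Using the derived equivalence given by $U$, we may assume that $U=\Lambda(y)$. Apply (F4) to Propositions 4.1 and 4.2. Each resulting two-term tilting complex differs from $\Lambda(y)$ in exactly one summand. By (F2), it is the left mutation at that summand. ∎

## 5. Two-term tilting complexes

**Proposition 5.1.** *If $x\notin\{0,1\}$, then $\Lambda=\Lambda(x)$ has exactly eight two-term tilting complexes. Two of them are $\Lambda$ and $\Lambda[1]$. The endomorphism algebras of the other six are the $\Lambda(y)$, where $y$ runs through the list (1.1).*

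*Proof.* Perform four alternating left mutations, starting with either $\mu_2$ or $\mu_1$. Corollary 4.3 gives the classes of the summands, in the basis of projectives, and the parameters of the endomorphism algebras.

| Step | Classes, starting with $\mu_2$ | Parameter | Classes, starting with $\mu_1$ | Parameter |
|---|---|---|---|---|
| 0 | $(1,0),(0,1)$ | $x$ | $(1,0),(0,1)$ | $x$ |
| 1 | $(1,0),(1,-1)$ | $q(1-x)$ | $(-1,2),(0,1)$ | $1-1/x$ |
| 2 | $(1,-2),(1,-1)$ | $1-\kappa/(1-x)$ | $(-1,2),(-1,1)$ | $q/x$ |
| 3 | $(1,-2),(0,-1)$ | $1/(1-x)$ | $(-1,0),(-1,1)$ | $1-\kappa x$ |
| 4 | $(-1,0),(0,-1)$ | $x$ | $(-1,0),(0,-1)$ | $x$ |

The table shows that $s$ is never applied to $1$ and $t$ is never applied to $0$. So the corollary applies at every step.

We show by induction that all these complexes are two-term. This is clear at steps 0 and 1. Suppose that $U$, at step 1, 2 or 3, is two-term and equals $\mu_jU'$ with $U'$ two-term. Its classes show that $U\ne\Lambda[1]$, so by (F1) some irreducible left mutation of $U$ is two-term. That mutation is not $\mu_jU$, since otherwise $U'>U>\mu_jU$ would be three two-term completions of the same summand. Hence it is the next complex in the table.

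By (F2), both sequences end at $\Lambda[1]$. They form a cycle of length eight in the mutation graph, in which every vertex has degree two. This cycle is therefore a finite connected component, and by (F2) it is the whole graph. ∎

**Proposition 5.2.** *The algebras $\Lambda(0)$ and $\Lambda(1)$ are $\tau$-tilting infinite.*

*Proof.* First let $x=1$, so that $\alpha=0$ and $\beta=\kappa$. The element $n=gb\in N_3$ is nonzero by (R4). By (R3) and (3.2),
$$an=0,\qquad na=gz=0 .$$

Suppose that $\Lambda=\Lambda(1)$ is $\tau$-tilting finite. By (F3) and (F2), there is a presilting complex $e_2\Lambda\xrightarrow{w}e_1\Lambda$. The presilting condition says that
$$e_1\Lambda e_2=(e_1\Lambda e_1)\,w+w\,(e_2\Lambda e_2). \tag{5.1}$$
Here $e_1\Lambda e_2=M\oplus DN$, $e_1\Lambda e_1=R\oplus DR$ and $e_2\Lambda e_2=S\oplus DS$.

Write $w=(w_0,\varphi)$. The basis elements of $M$ other than $a$ span a proper sub-bimodule of $M$. So (5.1) forces the coefficient of $a$ in $w_0$ to be nonzero. Since $M=Ra$, we may multiply $w$ by a unit of $R$ and assume that $w=(a,\varphi)$.

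Define $\psi\in DM$ by
$$\psi(a)=-\varphi(n),\qquad \psi(\varepsilon a)=-\varphi(n\varepsilon),\qquad \psi(M_3)=0.$$
Then
$$\psi(\rho a)=-\varphi(n\rho)\quad(\rho\in R),\qquad \psi(a\sigma)=-\varphi(\sigma n)\quad(\sigma\in S).$$
Indeed, for $\rho$ and $\sigma$ of degree zero this is the definition, and in positive degrees both sides vanish.

The linear form $F(m,\chi)=\psi(m)+\chi(n)$ on $M\oplus DN$ is nonzero, since $n\ne0$. For $\xi\in DR$ and $\eta\in DS$, however,
$$F\big((\rho,\xi)w\big)=\psi(\rho a)+\varphi(n\rho)+\xi(an)=0,$$
$$F\big(w(\sigma,\eta)\big)=\psi(a\sigma)+\varphi(\sigma n)+\eta(na)=0 .$$
This contradicts (5.1).

Now let $x=0$, so that $\beta=0$. The element $m=a(f-g)=u\varepsilon a-\alpha\varepsilon ua$ of $M_3$ is nonzero. It satisfies $mb=0$ by (R4), and $bm=zf-zg=0$ by (3.2). Since $N=bR$, the same argument applies to $A^{\mathrm{op}}$, with $(b,m,N,M)$ in place of $(a,n,M,N)$. Thus $\Lambda(0)^{\mathrm{op}}$ is $\tau$-tilting infinite. The duality $\operatorname{Hom}(-,\Lambda(0))$ on complexes of projectives shows that $\Lambda(0)$ is too. ∎

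## 6. Proofs of the theorems

### Proof of Theorem B

We prove by induction on $d\ge1$ that, for all $x$,
$$\operatorname{depth}\Lambda(x)\ge d\iff\operatorname{dist}(x)\ge d-1 .$$
For $d=1$, both sides always hold. Assume the statement for $d$, and consider $d+1$.

If $x\in\{0,1\}$, both sides fail, by Proposition 5.2.

If $x\notin\{0,1\}$, combine Lemma 2.1, Proposition 5.1 and the induction hypothesis. They show that $\operatorname{depth}\Lambda(x)\ge d+1$ if and only if $\operatorname{dist}(y)\ge d-1$ for $y=x$ and for every neighbour $y$ of $x$. Since $\operatorname{dist}(x)$ is one more than the minimum of $\operatorname{dist}$ over the neighbours of $x$, this is equivalent to $\operatorname{dist}(x)\ge d$. ∎

We record two consequences.

**Lemma 6.1.** *Fix $q$.*

1. *The algebras $\Lambda(x)$ with $\operatorname{dist}(x)<\infty$ are all derived equivalent.*
2. *Suppose that infinitely many points have finite distance. If $\operatorname{dist}(x)=\infty$, then $\Lambda(y)\cong\Lambda(x)$ for only finitely many $y$.*

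*Proof.* (1) By Proposition 5.1, each such algebra is derived equivalent to $\Lambda(0)$ or $\Lambda(1)$. These two are derived equivalent by Corollary 4.3, because $t(1)=0$.

(2) By Lemma 3.1, $y\mapsto\Lambda(y)$ defines a morphism from the affine line to the variety of algebra structures on $k^{60}$. The set $\{y:\Lambda(y)\cong\Lambda(x)\}$ is the preimage of a $\mathrm{GL}_{60}$-orbit. It is therefore constructible, and hence finite or cofinite. By Theorem B it contains no point of finite distance, so it is finite. ∎

### Proof of Theorem A

Each of the six maps in (1.1) is injective. Hence, whatever $q$ is, at most $2\cdot6^j$ points have distance $j$.

Given $d$, choose an integer $J\ge2\cdot6^d$, and choose $q$ such that $-q$ has multiplicative order greater than $J$, possibly infinite. The affine map $s$ has multiplier $-q$ and does not fix $1$. So the points $s^{-j}(1)$, for $0\le j\le J$, are distinct. They all have finite distance.

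By the count above, one of these points has distance at least $d-1$. A shortest path from it to $\{0,1\}$ contains a point $x$ of distance exactly $d-1$. By Theorem B, $\Lambda(q,x)$ has depth $d$.

Now suppose that $k$ is not algebraic over a finite field. Choose $q$ not a root of unity. This $q$ works for all $d$, so (1) follows from Lemma 6.1(1).

For (2), let $k_0$ be the subfield generated by $q$. It is a proper subfield, because an algebraically closed field is not finitely generated. Choose $x\notin k_0$. The maps (1.1) are Möbius transformations over $k_0$, so they preserve $k\setminus k_0$. Thus $\operatorname{dist}(x)=\infty$, and $\Lambda(x)$ is tilting-discrete.

The fixed point of $s$ lies in $k_0$, so the points $s^j(x)$, for $j\ge0$, are distinct. They all lie outside $k_0$. The algebras $\Lambda(s^j(x))$ are derived equivalent by Corollary 4.3, and they form infinitely many isomorphism classes by Lemma 6.1(2). Since they are basic, they form infinitely many Morita classes. ∎

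### Proof of Theorem C

For $q=-1$, the neighbours of $x$ are
$$x-1,\qquad \frac{x-2}{x-1},\qquad \frac1{1-x},\qquad 1-\frac1x,\qquad -\frac1x,\qquad x+1 .$$
These six transformations lie in $\mathrm{PSL}_2(\mathbb Z)$ and generate it as a monoid.

**(1)** Repeatedly subtracting 1 shows that $\operatorname{dist}(d)\le d-1$.

For the reverse inequality, consider the Farey tessellation of the upper half-plane. Let $\Delta$ be its triangle with vertices $0,1,\infty$. For $y\in\mathbb Q$, let $\ell(y)$ be the least distance in the dual tree from $\Delta$ to a triangle with vertex $y$.

Each of the six transformations acts on the dual tree by an isometry. Each sends $\Delta$ to itself or to one of the adjacent triangles $\{-1,0,\infty\}$ and $\{1,2,\infty\}$. So $\ell$ changes by at most 1 on passing to a neighbour. Since $\ell(0)=\ell(1)=0$, we get $\operatorname{dist}(y)\ge\ell(y)$.

The $d-1$ edges joining $1,\dots,d-1$ to $\infty$ separate $\Delta$ from every triangle with vertex $d$. Hence $\ell(d)\ge d-1$, and so $\operatorname{dist}(d)=d-1$. Now apply Theorem B.

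**(2)** If $x\notin\mathbb Q$, then no neighbour of $x$ is rational, so $\operatorname{dist}(x)=\infty$.

If $x\in\mathbb Q$, use the steps $x\mapsto x\pm1$ to move into $[0,1)$. If the result is nonzero, apply $x\mapsto-1/x$, which lowers the denominator. Repeating this reaches $\{0,1\}$, so $\operatorname{dist}(x)<\infty$.

Theorem B gives the equivalence. The set $k\setminus\mathbb Q$ is neither finite nor cofinite, so it is not constructible.

**(3)** This follows from the proof of (2) and Lemma 6.1(1).

**(4)** Let $x\notin\mathbb Q$. By Proposition 5.1, every $\Lambda_{\gamma(x)}$ is derived equivalent to $\Lambda_x$.

Conversely, every basic algebra derived equivalent to $\Lambda_x$ is the endomorphism algebra of a tilting complex. After a shift, this complex is $d$-term for some $d$. Induction on $d$, using Lemma 2.1 and Proposition 5.1, shows that its endomorphism algebra is some $\Lambda_{\gamma(x)}$.

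The orbit of $x$ is infinite, since it contains $x+\mathbb Z$. Lemma 6.1(2) therefore gives infinitely many isomorphism classes. ∎
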